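\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ed}{\tilde\epsilon_d}
\newcommand{\es}{\tilde\epsilon_s}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}
\title{Quenched rule use in the Random Language Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many distinct rules and words appear in a corpus generated by one grammar of the probabilistic Random Language Model (RLM), as the number of hidden symbols $N\to\infty$ at fixed $x=\ed\log N$. These observables have so far been computed in a semi-annealed approximation, in which the corpus length $n$ enters through $n/N$. We prove an asymptotically exact formula, valid throughout the frozen phase $x<1/8$ and for every diverging corpus length.

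At fixed mean sentence length, the correct scaling variable is $n/N^{1/s}$, where $s\in(\sqrt{8x},1)$ solves an explicit equation. Below this scale the number of rules grows as $n^s$, with an amplitude that does not self-average. Above it, the semi-annealed functional form holds with a different argument and amplitude. When the surface layer is sufficiently frozen, words obey Zipf's law with two exponents. The first is $1/s$, which lies between $1$ and $1.051$ for sentences of mean length $15$, at every $x<1/8$. For $x>1/8$ we prove that the fraction of distinct rules at fixed $n/N$ is a staircase in $x$, whose steps accumulate at the freezing transition.
\end{abstract}
\maketitle

\section{Introduction}

Two laws summarize the vocabulary of a text. Zipf's law relates the frequency of a word to its rank, $f\propto r^{-\zeta}$, and Heaps' law gives the sublinear growth of the number of distinct words. In large corpora Zipf's law has two regimes: a core vocabulary with $\zeta\approx1$, and a steeper, language-dependent tail \cite{FS,GA}.

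The Random Language Model \cite{DG19} asks which of these regularities hold for a typical context-free grammar. Ref.~\cite{NH} argued that it has no phase transition at a finite number $N$ of hidden symbols. Refs.~\cite{GDG,DG26} identified a scaling limit, $N\to\infty$ at fixed $x=\ed\log N$, and a freezing transition at $x_c=1/8$ inherited from the Random Energy Model (REM) \cite{Derrida}. Ref.~\cite{HC} has since studied how learning differs across this transition in a layered variant.

The most detailed theory is that of Ref.~\cite{DG26}. Its order parameter is the number $p$ of distinct rules among the $n$ branches of a corpus. A semi-annealed approximation predicts $p\approx n$ for $x>1/8$ at fixed $n/N$. For $x<1/8$ it predicts that $p/N$ is a function of $n/N$, with growth exponent $\sqrt{8x}$ up to logarithmic corrections. The same approximation gives the tail of Zipf's law, but not the core with $\zeta\approx1$. It is derived for weighted grammars (model W), and is argued to hold for, and mainly tested on, probabilistic grammars (model P). Its counting neglects the start symbol, which that work notes is safe only for very large trees.

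Here we solve the quenched problem for model P. The start symbol changes the exponents, because the heaviest derivations issuing from it form a multiplicative cascade. Our results are:
\begin{enumerate}
\item One formula for $p$ and the rule spectrum, with relative error $o(1)$, for all $x<1/8$ and all diverging corpus sizes (Theorem~\ref{th:frozen}). At fixed $n/N$ it gives $p=N^{s+o(1)}$ with $s<1$, rather than $p\propto N$.
\item The limit of $p/n$ for $x>1/8$ (Theorem~\ref{th:stair}). At fixed $n/N$ it is less than $1$ for $x<1/4$, and it tends to zero as $x\to1/8^+$.
\item The corresponding formula for words (Theorem~\ref{th:words}), which yields both regimes of Zipf's law.
\end{enumerate}

Several ingredients are known. Equations like the one for $s$ give the Zipf exponent in random typing, where words are paths in a tree \cite{Miller,CM,BL}. Occupancy of cascades was studied level by level in Refs.~\cite{Bertoin,GI}, following Karlin \cite{Karlin}. Our estimate for the cascade is a triangular-array version of Nerman's theorem \cite{Nerman}. Fixed points of the smoothing transform \cite{DL} describe stationary measures and PageRank on random digraphs \cite{BCS,CLO}, and a product of two martingale limits appears in mean-field first-passage percolation \cite{BH}. The new work is to control the cascade as it merges into a finite set of symbols, uniformly in corpus size.

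\subsection{Roadmap}

We first collect the properties of one row of the grammar. We then define the cascade, state the occupancy law for hidden symbols, and deduce from it the laws for rules and words. The estimates behind the occupancy law are proved in the Appendices.

\subsection{Model definition}

Let $X_{abc}$ and $Y_{aB}$ be independent centered Gaussians of variances $1/2\ed$ and $1/2\es$, with $a,b,c\le N$ and $B\le T$. In model P the grammar $\GG$ is
\[
M_{abc}=\frac{e^{X_{abc}}}{\sum_{b',c'}e^{X_{ab'c'}}},\qquad O_{aB}=\frac{e^{Y_{aB}}}{\sum_{B'}e^{Y_{aB'}}}.
\]
Fix $p_E\in(1/2,1)$ and let $\theta=1-p_E$. A sentence is derived from the start symbol $1$. A node with symbol $a$ emits the word $B$ with probability $p_EO_{aB}$, or branches by the rule $r=(a\to bc)$ with probability $w_r=\theta M_{abc}$. The shape of the tree is independent of the symbols. Its size has mean $\Lambda=1/(1-2\theta)$ and finite moments of all orders, and the mean sentence length is $\bar\ell=p_E\Lambda$. A corpus consists of $m$ independent sentences from one grammar, with $n\simeq(\bar\ell-1)m$ branches and $\ell\simeq\bar\ell m$ words.

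We let $N,T\to\infty$ at fixed $x=\ed\log N$ and $y=\es\log T$, and write $\alpha=\sqrt{8x}$ and $\alpha'=\sqrt{4y}$. The notation $A\simeq B$ means that $A/B\to1$ in probability, over both grammar and corpus. Constants $C$ do not depend on $N$, $T$ or the corpus size.

An \emph{edge} $e$ is a rule together with a choice of left or right child. It has a target symbol $a_e$ and the weight $w_e$ of its rule. The \emph{path} of a node consists of its root symbol and the edges leading to it. The product $w(v)$ of the weights along a path $v$ is the probability that a derivation contains $v$.

Let $k_r$ count the uses of rule $r$, and let $p_k$ be the number of rules used $k$ times. For $0<u\le1$ define
\begin{equation}
p(u)=\sum_r\big[1-(1-u)^{k_r}\big]=\sum_kp_k\big[1-(1-u)^k\big],\qquad \lambda=mu .
\end{equation}
This is the mean number of distinct rules left when each occurrence is kept with probability $u$. It encodes the spectrum $\{p_k\}$, and $p=p(1)$. In the same way we define $q(u)$ for lexical rules $a\to B$, $n_*(u)$ for words, $\Psi(u)$ for the number $k_a$ of nodes with symbol $a$, and $\Psi_\partial(u)$ for the number $\ell_a$ of leaves with symbol $a$.

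\section{Connection to the Random Energy Model}

A row of $M$ is the Gibbs measure of a REM with $\NN=N^2$ levels, and a row of $O$ is one with $\NN=T$ levels \cite{GDG,DG26}. To treat both, let $M_j=e^{X_j}/\sum_ie^{X_i}$ for $\NN$ independent Gaussians of variance $1/2\epsilon$, with $4\epsilon\log\NN=\alpha^2<1$. Define $X_*$ by $\NN\,\PP(X>X_*)=1$, so that $2\epsilon X_*\to\alpha$. Let
\[
L(t)=\NN\,\PP(X>X_*-\log t)\quad(t\ge1),\qquad D(t)=\sum_j\min(1,tM_j),
\]
and set $L(t)=1$ for $t<1$.

\begin{lemma}\label{lem:row}
Fix $\kappa\in(\alpha,1)$ and $P\geq1$. For large $\NN$:

(a) $L(vt)\le v^\kappa L(t)$ for all $v\ge1$.

(b) $\EE D(t)\ge L(t)/C$ and $\|D(t)\|_P\le C_PL(t)$ for all $t\ge1$.

(c) The ranked $M_j$ converge to the Poisson--Dirichlet law $\mathrm{PD}(\alpha,0)$, jointly with $\sum_jM_j^\kappa$. This sum has bounded moments, and its mean tends to $\Gamma(\kappa-\alpha)/[\Gamma(\kappa)\Gamma(1-\alpha)]$.

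(d) If $t\to\infty$ and $2\epsilon(X_*-\log t)\to\beta>0$, then for fixed $v>0$,
\begin{equation}\label{Lt}
L(t)\simeq\frac\alpha\beta\,t^{2\epsilon X_*}e^{-\epsilon\log^2t},\qquad
\EE\#\{j:M_j>1/vt\}\simeq A_\beta v^\beta L(t),\qquad
A_\beta=\frac{\Gamma(1+\beta/\alpha)}{\Gamma(1+\beta)\Gamma(1-\alpha)^{\beta/\alpha}} .
\end{equation}
\end{lemma}

This is largely standard \cite{BBM,PY}; a proof is in Appendix~\ref{app:row}. Define the mean weight distribution of a hidden row by $\int f\,d\rho_N=\EE\sum_{b,c}f(\theta M_{1bc})$, and let $\rho$ be its limit. Summing (a) and (b) over dyadic scales gives, for $t\ge1$, $\eta\le1$ and $\sigma$ in a compact subset of $(\kappa,1]$,
\begin{equation}\label{tails}
\rho_N(tw\ge\eta)\le C\eta^{-\kappa}L(t),\qquad\int_{tw<\eta}(tw)^\sigma\rho_N(dw)\le C\eta^{\sigma-\kappa}L(t).
\end{equation}

We also need the fact that a few derivations rarely meet. This holds at every temperature. Say that two nodes \emph{collide} if they have the same symbol but different paths.

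\begin{lemma}\label{lem:coll}
Fix the root symbols and shapes of some derivations with $J$ nodes in total, and average over the grammar. A collision has probability at most $CJ^2/N$. Hence two derivations of random shape contain $O(1/N)$ colliding pairs on average.
\end{lemma}

\begin{proof}
Assume $J\le N$, and expand the branches one at a time. Given the past, the law of each row is symmetric in its unused rules. A rule drawn for the first time is therefore uniform among at least $N^2-J$ pairs $(b,c)$. It has $b=c$, or contains a symbol already present, with probability at most $CJ/N$. If this never happens, each symbol has only one path.
\end{proof}

\section{Scaling in the low-temperature regime}

\subsection{The cascade from the start symbol}

Let $x<1/8$. Define $s_N$ by $2\int w^{s_N}\rho_N(dw)=1$. By Lemma~\ref{lem:row}(c), $s_N$ converges to the root $s$ of
\begin{equation}\label{s}
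2\theta^s\,\frac{\Gamma(s-\alpha)}{\Gamma(s)\Gamma(1-\alpha)}=1 .
\end{equation}
The left side decreases from $\infty$ at $s=\alpha$ to $2\theta<1$ at $s=1$, so $\alpha<s<1$. With $\psi$ the digamma function, put
\begin{equation}
\mu=-2\int w^s\log w\;\rho(dw)=\psi(s)-\psi(s-\alpha)-\log\theta,\qquad c=\frac{\Gamma(1-s)}{s\mu}.
\end{equation}

Consider an infinite tree in which every node has an independent $\mathrm{PD}(\alpha,0)$ row, and each entry $M_j$ gives two children of relative weight $\theta M_j$. The sum of $w(v)^s$ over a generation is a martingale of mean one. Call its limit $W$. Define $\tilde W$ in the same way when the relative weights of the children form a Poisson process of intensity $2\rho$. The first tree describes paths leaving the start symbol, and the second describes paths arriving at a typical symbol.

Both martingales are bounded in $L^2$, because $2\int w^{2s}\rho(dw)\le\theta^s<1$. Both limits are positive almost surely, because every node has infinitely many children. $W$ is not constant, since $\sum_jM_j^s\ge(\max_jM_j)^{s-1}$ is unbounded. The Laplace transform $\varphi(z)=\EE e^{-z\tilde W}$ satisfies
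\begin{equation}\label{phi}
-\log\varphi(z)=2\int\rho(dw)\,\big[1-\varphi(zw^s)\big],\qquad\varphi(z)=1-z+o(z).
\end{equation}

\subsection{Occupancy of hidden symbols}

\begin{proposition}\label{prop}
Let $x<1/8$. There is a function $W_N$ of the hidden grammar, with $\EE W_N=1$ and $W_N\to W$ in law, such that whenever $\lambda\to\infty$,
\begin{equation}\label{occ}
\EE\Big|\Psi(u)-N\big[1-\varphi(cW_N\lambda^{s_N}/N)\big]\Big|=o\big(\min(N,\lambda^{s_N})\big).
\end{equation}
The same holds for $\Psi_\partial(u)$ with $p_E\lambda$ in place of $\lambda$. Moreover $\EE\Psi(u)\le C\lambda^{s_N}$ for all $m$ and $u$.
\end{proposition}

The proof has two parts. While $\lambda^{s_N}\ll N$, the cascade hardly meets itself (Appendix~\ref{app:core}). When $\lambda^{s_N}$ is of order $N$, a cavity argument shows that the occupancy solves Eq.~\eqref{phi}, and the first part selects the solution (Appendix~\ref{app:cav}).

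\section{Rule use in a large corpus}

\subsection{Frozen regime}

\begin{theorem}\label{th:frozen}
Let $x<1/8$. For any $m$ and $u$ with $\lambda=mu\to\infty$,
\begin{equation}\label{main}
p(u)\simeq\mathcal P(\lambda)\equiv N\int\rho_N(dw)\left[1-\varphi\!\left(\frac{c\,W_N(\lambda w)^{s_N}}{N}\right)\right].
\end{equation}
\end{theorem}

\begin{proof}
Let $t=\lambda/N^{1/s_N}$. Put $\Xi=\lambda^{s_N}$ if $t\le1$, and $\Xi=NL(t)$ otherwise. Since $1-\varphi$ is concave and $W>0$, Lemma~\ref{lem:row}(b) and Eq.~\eqref{tails} show that $\mathcal P/\Xi$ and $\Xi/\mathcal P$ are bounded in probability.

We claim that
\begin{equation}\label{integ}
\EE\Big|\int\rho_N(dw)\,\Psi(uw)-\mathcal P(\lambda)\Big|=o(\Xi).
\end{equation}
Fix $\kappa\in(\alpha,s)$ and split the integrals at $w=\eta/\max(1,t)$. Below this value, both integrands have mean at most $C(\lambda w)^{s_N}$, so they contribute at most $C\eta^{s_N-\kappa}\Xi$ by Eq.~\eqref{tails}. Above it, $\lambda w\to\infty$ uniformly. Eq.~\eqref{occ} holds along every sequence, hence uniformly there, and gives an error $o(1)\int\min(N,(\lambda w)^{s_N})\rho_N(dw)=o(\Xi)$. Letting $\eta\to0$ proves Eq.~\eqref{integ}.

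By passing to subsequences, we may assume that $t$ is bounded away from zero or tends to zero. In the first case, Lemma~\ref{lem:cav} shows that $p(u)=\int\rho_N(dw)\Psi(uw)+o(\Xi)$ in probability. In the second, $\mathcal P\simeq cW_N\lambda^{s_N}/2$, and Eq.~\eqref{corep} gives the result.
\end{proof}

Eq.~\eqref{main} has three regimes, which depend on $t=\lambda/N^{1/s_N}$:
\begin{equation}\label{regimes}
\mathcal P(\lambda)\simeq\begin{cases}
\tfrac12\,c\,W_N\,\lambda^{s_N}, & t\to0\quad\text{(core)},\\[2mm]
-\tfrac12N\log\varphi(cW_Nt^s), & t\text{ fixed}\quad\text{(crossover)},\\[2mm]
A_\beta\,\theta^\beta\,\Gamma(1-\beta/s)\,\EE[\tilde W^{\beta/s}]\,(cW_N)^{\beta/s}\,NL(t), & t\to\infty\quad\text{(tail)}.
\end{cases}
\end{equation}
In the last line we assume $\alpha-2\ed\log t\to\beta>0$. The second line follows from Eq.~\eqref{phi}. The third follows from Eqs.~\eqref{Lt} and \eqref{tails}, and the integral $\int_0^\infty\beta z^{-1-\beta}(1-e^{-Az^s})\,dz=A^{\beta/s}\Gamma(1-\beta/s)$.

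In the core and in the tail, $p(u)/p\to u^b$ for fixed $u$, with $b=s$ and $b=\beta$ respectively. Expanding in powers of $1-u$ gives the spectrum
\begin{equation}
\frac{p_k}{p}\to\frac{b\,\Gamma(k-b)}{k!\,\Gamma(1-b)} .
\end{equation}
For a corpus of size $m=N^\gamma$, write $v=\gamma-1/s$. Then
\begin{equation}
\frac{\log p}{\log N}\to\begin{cases}s\gamma,&v\le0,\\1+\alpha v-xv^2,&0\le v\le\sqrt{2/x},\\3,&v\ge\sqrt{2/x}.\end{cases}
\end{equation}

Ref.~\cite{DG26} obtained $p/N\propto\Theta^{2\ed X_*}e^{-\ed\log^2\Theta}$ with $\Theta\propto n/N$. This is the shape of $L(t)$, so its running exponent is correct in the tail. Three things change:
\begin{itemize}
\item The argument is $t\propto n/N^{1/s_N}$, which differs from $\Theta$ by a power of $N$.
\item A corpus with fixed $n/N$ lies in the core. There the novelty exponent is $s>\sqrt{8x}$, and $p/N\to0$.
\item The amplitude contains $W_N$, so in both core and tail $p$ does not self-average over grammars.
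\end{itemize}

The first correction is hard to see at small $N$. Since $\sum_jM_j^\sigma>1$ for $\sigma<1$, we have $2\theta^{s_N}<1$, and likewise for $s$. Therefore
\begin{equation}\label{bound}
1<\frac1{s_N},\ \frac1s<\log_2\frac1\theta=1+\log_2\Big(1+\frac1{2(\bar\ell-1)}\Big).
\end{equation}
For $\bar\ell=15$ and $N=40$, as in the simulations of Ref.~\cite{DG26}, $N^{1/s_N}$ exceeds $N$ by less than $21\%$. Formally, $s\to1$ as $p_E\to1/2^+$, and the variable $n/N$ is recovered. This limit does not commute with $N\to\infty$.

\subsection{Transition regime}

Above freezing, a rule drawn from a row has probability of order $N^{-h}$, where $h=2-1/4x$. Each generation thus adds $h\log N$ to the entropy of a path.

\begin{theorem}\label{th:stair}
Let $x>1/8$ and $m=N^{\gamma+o(1)}$, where $0<\gamma<1+h$ and $\gamma/h$ is not an integer. Then, in probability,
\[
p/n\to(2\theta)^{\lfloor\gamma/h\rfloor}.
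\]
\end{theorem}

\begin{proof}
For $x>1/8$, a row sum $\sum_{b,c}e^{X_{abc}}$ equals $N^{2+1/4x+o(1)}$ in probability \cite{Derrida,OP}. The terms with $|X_{abc}-(\log N)/2x|>\delta\log N$ have expected sum at most $2N^{2+1/4x-x\delta^2}$. So a rule drawn from an unexplored row has probability $N^{-h+o(1)}$.

Write $p=\sum_v1/k_{r(v)}$, where $v$ runs over the branches of the corpus and $r(v)$ is the rule used at $v$. Fix a position at depth $j\geq0$ in the first sentence, and condition on its being a branch $v$. By Lemma~\ref{lem:coll}, the symbols of this sentence are distinct with probability tending to one. Hence $w(v)=N^{-jh+o(1)}$ and $w_{r(v)}=N^{-h+o(1)}$.

If $(j+1)h<\gamma$, the number of other sentences with the same path and rule is binomial with diverging mean. Thus $1/k_{r(v)}\to0$.

Suppose $(j+1)h>\gamma$. Given the grammar, the mean number of nodes in another sentence that carry the symbol of $v$ is $w(v)$ plus a contribution from collisions. The latter has expectation $O(1/N)$, by Lemma~\ref{lem:coll}. The mean number of further uses of $r(v)$ is therefore at most $N^{\gamma-h+o(1)}(N^{-jh}+N^{-1})\to0$. Thus $k_{r(v)}\to1$.

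A sentence has on average $\theta(2\theta)^j$ branches at depth $j$. By dominated convergence, $p$ differs by $o(m)$ in $L^1$ from the number of branches at depths $j\ge\lfloor\gamma/h\rfloor$. The law of large numbers for the shapes concludes the proof.
\end{proof}

At fixed $n/N$, Theorems~\ref{th:frozen} and \ref{th:stair} give the order parameter on both sides of the transition:
\begin{equation}
\frac pn\to\begin{cases}0,&x<1/8,\\(2\theta)^{\lfloor4x/(8x-1)\rfloor},&x>1/8,\quad x\ne x_j,\end{cases}
\qquad x_j=\frac{j}{8j-4}=\frac14,\frac16,\frac3{20},\dots
\end{equation}
This confirms $x_c=1/8$. The approach to it consists of infinitely many jumps, under an envelope that vanishes exponentially in $1/(x-x_c)$. The first jump, at $x=1/4$, coincides with the weak breakdown that Ref.~\cite{DG26} attributes to the start symbol.

\section{Surface layer}

Define $\rho'_T$ by $\int f\,d\rho'_T=\EE\sum_Bf(p_EO_{1B})$. Let $\mathcal Q(\lambda)$ be given by Eq.~\eqref{main} with $\rho'_T$ in place of $\rho_N$. Primes on $L$ and $\Xi$ refer to the surface row.

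\begin{theorem}\label{th:words}
Let $x<1/8$ and $\alpha'<s$, and let $N,T\to\infty$ at any relative rate. If $\lambda\to\infty$, then
\[
q(u)\simeq\mathcal Q(\lambda),\qquad n_*(u)\simeq T\big(1-e^{-\mathcal Q(\lambda)/T}\big).
\]
\end{theorem}

\begin{proof}
Keep each word token independently with probability $u$. Let $\hat q_a$ be the number of distinct kept lexical rules with head $a$, let $\hat q=\sum_a\hat q_a$, and let $\hat n$ be the number of distinct kept words.

Condition on the hidden trees. The $\hat q_a$ are then independent, and $\hat q$ has mean $\int\rho'_T(dw)\Psi_\partial(uw/p_E)$. By the proof of Eq.~\eqref{integ}, this mean is $\simeq\mathcal Q$, which is of order $\Xi'$.

Given a row, the indicators that different rules appear are negatively correlated. So $\EE\hat q_a^2\le\EE[D(u\ell_a)+D(u\ell_a)^2]\le CL'(u\ell)\,\EE\hat q_a$ by Lemma~\ref{lem:row}(b). Here $u\ell=O(\lambda)$ in probability. For $\kappa\in(\alpha',s)$, Lemma~\ref{lem:row}(a) gives
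\[
L'(\lambda)\le\min(\lambda,N^{1/s_N})^\kappa L'(t)=o(\Xi').
\]
Hence $\hat q\simeq\mathcal Q$ and $\max_a\hat q_a=o(\mathcal Q)$ in probability.

Given the $\hat q_a$, the sets of words kept from the different rows are independent uniform subsets of the vocabulary. So $\hat n$ has mean $T[1-\prod_a(1-\hat q_a/T)]\simeq T(1-e^{-\mathcal Q/T})$, and its variance is at most its mean. Finally, given the corpus, $\hat q$ and $\hat n$ are sums of independent indicators with means $q(u)$ and $n_*(u)$. Since they diverge, $\hat q\simeq q(u)$ and $\hat n\simeq n_*(u)$.
\end{proof}

\section{Application to natural language}

Throughout this section we assume the hypotheses of Theorem~\ref{th:words}, and that the vocabulary is not exhausted, $\mathcal Q\ll T$.

\subsection{Heaps' law}

Setting $u=1$ gives $n_*\simeq\mathcal Q(m)$. For $1\ll m\ll N^{1/s_N}$,
\begin{equation}
n_*\simeq c\,p_E^s\,\frac{\Gamma(s-\alpha')}{\Gamma(s)\Gamma(1-\alpha')}\,W_N\,m^{s_N}.
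\end{equation}
For $m\gg N^{1/s_N}$, the last line of Eq.~\eqref{regimes} applies with $p_E$, $L'$ and $\alpha'$ in place of $\theta$, $L$ and $\alpha$ in the row factors. The exponent is $\beta'=\lim(\alpha'-2\es\log t)$, assumed positive. The initial Heaps exponent is thus set by the hidden grammar, and the later one by the surface.

\subsection{Zipf's law}

Let $r(k)$ be the number of words that occur at least $k$ times, which is the rank at frequency $f=k/\ell$. Suppose that $k\to\infty$, and that $\lambda=m/k\to\infty$ lies in the core ($b=s$) or in the tail ($b=\beta'$). For fixed $v>0$, Theorem~\ref{th:words} gives
\[
v\int_0^\infty e^{-vz}\,r(kz)\,dz=n_*\big(1-e^{-v/k}\big)\simeq v^b\,\mathcal Q(m/k).
\]
The continuity theorem for Laplace transforms and the monotonicity of $r$ then imply
\begin{equation}
r(kz)\simeq\frac{\mathcal Q(m/k)}{\Gamma(1-b)}\,z^{-b}.
\end{equation}
In the tail, $r$ is of order $NL'(t)$, and $L'(t)=T^{1-(\beta'/\alpha')^2+o(1)}$. The local Zipf exponent $\zeta=1/b$ is therefore
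\begin{equation}\label{zipf}
\zeta\simeq\begin{cases}1/s,&1\ll r\ll N,\\[1mm]\big[4\es\log(NT/r)\big]^{-1/2},&N\ll r\ll T.\end{cases}
\end{equation}

The second line agrees with the tail exponent that Ref.~\cite{DG26} obtained for lexical rules, and establishes it for words. The first line is the core. By Eq.~\eqref{bound}, its exponent is $1+O(1/\bar\ell)$ uniformly in $x<1/8$, and $1<\zeta<1.051$ when $\bar\ell=15$. No temperature has to be tuned: long sentences require nearly critical branching, and this forces $\zeta$ close to $1$. At $\bar\ell=15$ the condition $\alpha'<s$ holds for all the estimates $\alpha'\le0.82$ of Ref.~\cite{DG26}.

The statement is asymptotic. Linearizing $\varphi$ requires $c\lambda^{s_N}\ll N$, that is $r\ll N/\Gamma(1-s)$, so the core window narrows at fixed $N$ as $s\to1$. We make no fit to data.

\section{Conclusion}

In the frozen phase of model P, rule use and vocabulary are given at every large corpus size by Eq.~\eqref{main}. The hidden grammar enters through the single random amplitude $W_N$. The semi-annealed theory has the right critical temperature and the right shape in the tail. It misses the cascade from the start symbol, which changes the scaling variable, produces the staircase above $x_c$, and gives a core vocabulary with Zipf exponent close to one.

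The proofs use the normalization of the rows and do not cover model W. They also leave open the point $x=1/8$, the case $\alpha'\ge s$, and the joint limit in which $\bar\ell$ grows with $N$.

\appendix

\section{One row of the grammar}\label{app:row}

We prove Lemma~\ref{lem:row}. Put $\eta_j=e^{X_j-X_*}$ and $Z=\sum_j\eta_j$, so that $M_j=\eta_j/Z$.

The Gaussian tail is log-concave, so $\log L$ is concave in $\log t\ge0$. By Mills' ratio its initial slope tends to $\alpha$. This proves (a).

Mills' ratio also shows that the mean number of $\eta_j$ above $\eta$ tends to $\eta^{-\alpha}$, so $\{\eta_j\}$ converges to a Poisson process. For $\sigma>\kappa$, (a) gives $\EE\sum_j\eta_j^\sigma1_{\eta_j<\delta}\le C\delta^{\sigma-\kappa}$. As $\kappa>\alpha$ is arbitrary, the small points are negligible in every sum $\sum_j\eta_j^\sigma$ with $\sigma>\alpha$. Hence $Z\to Z_\infty$ in law, with $\EE e^{-zZ_\infty}=e^{-\Gamma(1-\alpha)z^\alpha}$, and the convergence in law in (c) follows. The normalized Poisson points define $\mathrm{PD}(\alpha,0)$. A size-biased pick from this law is $\mathrm{Beta}(1-\alpha,\alpha)$ distributed \cite{PY}, which gives the limiting mean in (c).

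The function $\log\PP(\max_j\eta_j<e^{-z})$ is concave in $z$ and tends to $-e^{\alpha z}$. For large $\NN$ it thus lies below a fixed line of arbitrarily steep negative slope. Since $Z\ge\max_j\eta_j$, every negative moment of $Z$ stays bounded.

The sum $\tilde D(t)=\sum_j\min(1,t\eta_j)$ has independent terms in $[0,1]$. Its mean $\int_0^1L(t/z)\,dz$ lies between $L(t)\geq1$ and $L(t)/(1-\kappa)$. So $\|\tilde D(t)\|_P\le C_PL(t)$. By concavity,
\[
\min(1,1/Z)\,\tilde D(t)\le D(t)\le\max(1,1/Z)\,\tilde D(t).
\]
H\"older's inequality gives the upper bound in (b). The lower bound follows from $L\le\EE\tilde D\le K\,\EE D+CL\,\PP(Z>K)^{1/2}$ with $K$ large. The moment bound in (c) follows from $\sum_jM_j^\sigma\le\sigma\int_1^\infty D(t)\,t^{-1-\sigma}dt$ together with (a) and (b).

Under the hypotheses of (d), Mills' ratio gives the formula for $L(t)$, and $L(vt)/L(t)\to v^\beta$. The binomial count $\#\{j:\eta_j>1/vt\}$ is therefore $\simeq v^\beta L(t)$, locally uniformly in $v$. Replace $v$ by $v/Z$ and use (b) for uniform integrability. This gives (d), with $A_\beta=\EE Z_\infty^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty z^{\beta-1}e^{-\Gamma(1-\alpha)z^\alpha}dz$.

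\section{The core regime}\label{app:core}

In both remaining Appendices we write $s$ for $s_N$ in quantities defined at finite $N$, and we fix $\kappa$ strictly between $\alpha$ and $\lim s_N$. Let $F(z)=1-e^{-z}$. Here we prove Proposition~\ref{prop} when $\lambda\to\infty$ with $\lambda^s/N\to0$.

\subsection{The ideal cascade}

Let $\mathbb T$ be the tree of paths from symbol $1$ in which every node receives its own independent row. A node $v$ has a weight $w(v)$, a symbol $\sigma(v)$ and a generation $|v|$. Put $V(\lambda)=\sum_vF(\lambda w(v))$.

Let $\nu_N$ be the law of $-\log w$ under the probability measure $2w^s\rho_N(dw)$, and let $U_N=\sum_{j\ge0}\nu_N^{*j}$. Then
\[
\EE\sum_vf(w(v))=\int e^{sz}f(e^{-z})\,U_N(dz).
\]
All steps are at least $\log(1/\theta)$, so $U_N$ has bounded mass on unit intervals. Hence for all $\lambda>0$ and $\eta\le1$,
\begin{equation}\label{Vb}
\EE V(\lambda)\le C\lambda^s,\qquad\EE\sum_{v:\,\lambda w(v)<\eta}\lambda w(v)\le C\eta^{1-s}\lambda^s.
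\end{equation}

We follow Feller's proof of the renewal theorem \cite{Feller}. By Lemma~\ref{lem:row}, $\nu_N$ converges to a non-lattice law $\nu$ of mean $\mu$, with uniformly exponential tails. Any vague limit point $U$ of $U_N(\log\lambda+\cdot)$ has bounded mass on unit intervals and satisfies $U=U*\nu$. By the Choquet--Deny lemma, it is a multiple of Lebesgue measure. The identity $\int_{[0,z]}\nu_N((z-z',\infty))\,U_N(dz')=1$ shows that the multiple is $1/\mu$. Therefore, as $N,\lambda\to\infty$,
\begin{equation}\label{ren}
\lambda^{-s}\,\EE V(\lambda)\to\frac1\mu\int_0^\infty z^{-1-s}F(z)\,dz=c.
\end{equation}

Let $W_{N,j}=\sum_{|v|=j}w(v)^s$, and let $W_N$ be the limit of this martingale. Reveal the rows one generation at a time. By Eq.~\eqref{Vb} and Lemma~\ref{lem:row}(c), revealing generation $j$ changes the conditional mean of $V(\lambda)/\lambda^s$ by an amount of variance at most
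\[
C\,\EE\sum_{|v|=j}w(v)^{2s}\le C\theta^{sj}.
\]
The same bound holds for $W_N$. So both are bounded in $L^2$, and both lie within $C\theta^{sj/2}$ in $L^2$ of their conditional means given the weights up to generation $j$.

Fix $j$. The generations before $j$ contribute $O(\lambda^\kappa)$ to $\EE V(\lambda)$. Apply Eq.~\eqref{ren} to the subtree of each node of generation $j$. The nodes with $w(v)<\lambda^{-1/2}$ carry a vanishing part of $\EE W_{N,j}$, since $\nu_N^{*j}$ is tight. So the conditional mean of $V(\lambda)/\lambda^s$ is $cW_{N,j}+o(1)$ in $L^1$. Letting $j\to\infty$,
\begin{equation}\label{nerman}
\EE\big|\lambda^{-s}V(\lambda)-cW_N\big|\to0.
\end{equation}
Lemma~\ref{lem:row}(c) gives convergence in law of each $W_{N,j}$, and hence $W_N\to W$.

\subsection{Lower bound}

We build the grammar from $\mathbb T$. Starting at the root, repeatedly take the heaviest unexamined node whose parent has been accepted. If its symbol is new, accept it and give its row to that symbol. Otherwise reject it. Each choice depends only on rows already revealed, so the grammar has the correct law.

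Accepted nodes are paths of the grammar, and they end at distinct symbols. A sentence contains such a path $v$ with probability $w(v)$. So $\bar\Psi\equiv\EE[\Psi(u)|\GG]$ satisfies
\[
\bar\Psi\ge\sum_{v\text{ accepted}}\big[1-(1-uw(v))^m\big]\ge\sum_{v\text{ accepted}}F(\lambda w(v)).
\]

A node fails to be accepted only if it, or one of its ancestors, shares its symbol with another node that is at least as heavy. Given the ranked weights of all rows, two distinct nodes have the same symbol with probability at most $1/N$. The ancestor $j$ generations above $v$ has weight at least $\theta^{-j}w(v)$. Thus any node with $\lambda w(v)\ge\eta$ fails with conditional probability at most
\[
\varepsilon=\frac1N\sum_{j\ge0}\#\{v':\lambda w(v')\ge\eta\theta^{-j}\},\qquad\EE\varepsilon\le\frac{C\lambda^s}{\eta^sN}\to0.
\]
The loss from these nodes has conditional mean at most $\min(1,\varepsilon)V(\lambda)$, which is $o(\lambda^s)$ in $L^1$. The lighter nodes are controlled by Eq.~\eqref{Vb}. Letting $\eta\to0$ and using Eq.~\eqref{nerman},
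\begin{equation}\label{lower}
\EE\big(cW_N-\lambda^{-s}\bar\Psi\big)_+\to0.
\end{equation}

\subsection{Upper bound}

Let $G_b(a)$ be the mean number of nodes with symbol $a$ in a derivation rooted at $b$, so that $\sum_aG_b(a)=\Lambda$. Put
\[
\mathcal V_b(\lambda)=\sum_a\sum_{r\in\text{row }a}F(\lambda G_b(a)w_r),\qquad\Phi(\lambda)=\EE\mathcal V_b(\lambda)\le\Lambda\lambda .
\]
The mean $\Phi$ does not depend on $b$. Let primes denote the grammar in which row $1$ is replaced by an independent copy. Below, $e$ runs over the edges of the original row $1$.

The total weight $R$ of first returns to symbol $1$ satisfies $R\le2\theta$ and $R\le\sum_ew_eG'_{a_e}(1)$. Hence $G_1(1)=1/(1-R)\le1+\Lambda R$. Splitting paths at their last visit to $1$ gives $G_1(a)\le G_1(1)\sum_ew_eG'_{a_e}(a)$ for $a\ne1$. Since $F$ is concave and subadditive,
\[
\mathcal V_1(\lambda)\le\Big[1+\Lambda\sum_{e}w_{e}G'_{a_{e}}(1)\Big]\Big[\sum_{r\in\text{row }1}F(\lambda w_r)+\sum_e\mathcal V'_{a_e}(\lambda w_e)\Big].
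\]

Condition on the ranked weights of row $1$. Each target is then uniform and independent of the primed grammar. If $b,b'\ne1$, the symbol $1$ is exchangeable with every symbol outside $\{b,b'\}$, so
\[
\EE\big[G'_{b'}(1)\,\mathcal V'_b(z)\big]\le\frac{\Lambda\,\Phi(z)}{N-2}.
\]
For any two edges, the probability that one of the targets is $1$ is at most $2/N$. Also $\EE G'_{a_e}(1)=\Lambda/N$. It follows that
\[
\Phi(\lambda)\le(1+C/N)\int\rho_N(dw)\,\big[F(\lambda w)+2\Phi(\lambda w)\big].
\]
Iterating gives $2\Phi(\lambda)\le\sum_{j\ge1}(1+C/N)^j\,\EE\sum_{|v|=j}F(\lambda w(v))$. The remainder vanishes because $\Phi(z)\le\Lambda z$. The terms with $j>\sqrt N$ total at most $\lambda\sum_{j>\sqrt N}[2\theta(1+C/N)]^j$. So, uniformly for $\lambda^s\le N$,
\[
2\Phi(\lambda)\le(1+o(1))\,\EE V(\lambda)+o(1).
\]

If a rule is used $f$ times per sentence on average, then
\[
\EE\big[1-(1-u)^{k_r}\,\big|\,\GG\big]\le1-(1-uf)_+^m\le(1+C/m)F(\lambda f).
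\]
Moreover $\Psi(u)\le1+2p(u)$, by subadditivity, since every non-root node is the target of an edge. Thus
\begin{equation}\label{upper}
\EE\Psi(u)\le1+2\,\EE p(u)\le1+2(1+C/m)\,\Phi(\lambda).
\end{equation}
This proves $\EE\Psi(u)\le C\lambda^s$ for $1\le\lambda^s\le N$. Outside this range, use $\EE\Psi(u)\le\min(N,\Lambda\lambda)$. In the core regime, the right side of Eq.~\eqref{upper} is at most $(c+o(1))\lambda^s$. As $\EE W_N=1$, Eq.~\eqref{lower} now gives $\EE|\lambda^{-s}\bar\Psi-cW_N|\to0$.

\subsection{Sampling noise}

Removing sentence $i$, which has $J_i$ nodes, lowers $\Psi$ by an amount $\Delta_i\le uJ_i$. By concavity, $\sum_i\Delta_i\le\Psi$. The Efron--Stein inequality \cite{BLM} gives, for any $K>0$ and $P\geq2$,
\[
\mathrm{Var}(\Psi|\GG)\le\EE\Big[\sum_i\Delta_i^2\,\Big|\,\GG\Big]\le K\bar\Psi+C_P\lambda K^{2-P}.
\]
Taking $K=\lambda^{s/2}$ and $P$ large shows that $\EE|\Psi-\bar\Psi|=o(\lambda^s)$. The nonnegative variable $1+2p(u)-\Psi(u)$ has mean $o(\lambda^s)$, by Eq.~\eqref{upper}. Therefore
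\begin{equation}\label{corep}
\EE\big|\lambda^{-s}\Psi(u)-cW_N\big|\to0,\qquad\EE\big|2\lambda^{-s}p(u)-cW_N\big|\to0.
\end{equation}
Since $1-\varphi(z)\sim z$, this is Eq.~\eqref{occ} in the core.

For $\Psi_\partial$ the argument is the same with $p_E\lambda$ in place of $\lambda$. An accepted path ends in a leaf with probability $p_Ew(v)$, and the upper bound uses $\sum_aF(p_E\lambda G_1(a))\le1+2\mathcal V_1(p_E\lambda)$.

Finally, $W_N$ is within $o(1)$ in $L^1$ of the function of the grammar $\bar\Psi/c\lambda^s$, taken for instance at $u=1$ and $m=\lceil\log N\rceil$. We may therefore replace $W_N$ by $\EE[W_N|\GG]$.

\section{Crossover and tail}\label{app:cav}

Put $\omega=m/N^{1/s}$ and $t=u\omega$. Passing to a subsequence, assume that $\omega\to\omega_\infty\in(0,\infty]$ and that $t$ is bounded away from zero. The bound $\EE\Psi\le C\lambda^s$, used with $u=\min(1,1/K\omega)$, gives
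\begin{equation}\label{ktail}
\frac1N\sum_b\PP(k_b>K\omega)\le CK^{-s}.
\end{equation}

\subsection{Self-averaging over rows}

Let $\phi_N(t)=N^{-1}\sum_a(1-t/\omega)^{k_a}=1-\Psi(u)/N$. With $k_e$ the number of uses of the rule of edge $e$, define
\begin{align*}
\pi_b&=\sum_{r\in\text{row }b}\big[1-(1-u)^{k_r}\big],&d(k)&=\int\rho_N(dw)\,\big[1-(1-uw)^k\big],\\
\chi_b&=\sum_{e\in\text{row }b}k_e(1-u)^{k_{a_e}-1},&g(k)&=2\int\rho_N(dw)\,kw(1-uw)^{k-1}.
\end{align*}
Note that $\sum_b\pi_b=p(u)$ and $\sum_bd(k_b)=\int\rho_N(dw)\Psi(uw)$.

\begin{lemma}\label{lem:cav}
In probability,
\begin{align}
\frac1{N\omega}\sum_b\big[\chi_b-\phi_N(t)g(k_b)\big]&\to0\qquad\text{for fixed }t<\omega_\infty,\label{c1}\\
\frac1{NL(t)}\sum_b\big[\pi_b-d(k_b)\big]&\to0.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Large counts.} Generate the corpus by giving each symbol $b$ an infinite stack of independent steps (a rule or an emission), drawn from its row and used in order. Then $\pi_b=\Pi_b(k_b)$, where $\Pi_b(k)$ is the same statistic for the first $k$ steps. It increases with $k$, and its mean $d(k)$ is concave.

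Multinomial counts are negatively associated \cite{JP}. So, given the row, the $j$th factorial moment of the number of distinct rules in a thinned sample is at most $D(uk)^j$. Jensen's inequality and Lemma~\ref{lem:row}(b) then give $\|\Pi_b(k)\|_P\le C_PL(uk)$.

Split $k_b>K\omega$ into dyadic ranges. H\"older's inequality, Lemma~\ref{lem:row}(a) and Eq.~\eqref{ktail} give
\[
\frac1{NL(t)}\,\EE\sum_b1_{k_b>K\omega}\big[\pi_b+d(k_b)\big]\le C\sum_{j\ge0}(2^jK)^{\kappa-s(1-1/P)}.
\]
For large $P$ this tends to zero as $K\to\infty$. Since $u\chi_b\le2\pi_b$ and $ug\le2d$, the same bound applies to Eq.~\eqref{c1}.

\emph{Intermediate counts.} Let $\xi$ be a Lipschitz cutoff, equal to $1$ on $[1/K,K]$ and to $0$ outside $[1/2K,2K]$. Let $I_b$ be $\xi(k_b/\omega)$ times either $[\chi_b-\phi_Ng(k_b)]/\omega$ or $[\pi_b-d(k_b)]/L(t)$. All moments of $I_b$ are bounded, and $I_1=0$ because $k_1\ge m\gg\omega$. We show that $\EE I_bI_{b'}\to0$ for distinct $b,b'\ne1$. By symmetry, this implies $N^{-1}\sum_bI_b\to0$ in $L^2$.

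Let $S=\{b,b'\}$. Cut each sentence at the nodes that have a symbol in $S$ and no such ancestor. Let $k_a^S$ and $\phi_N^S$ refer to the top part, including the cut nodes. The top part is independent of rows $b$ and $b'$. Give the cut nodes the first steps of the stacks, and let $j_e$ be the number of cut nodes that use edge $e$. Define $I_b^S$ by replacing $k_b$, $\phi_N$, $\pi_b$ and $\chi_b$ with
\[
k_b^S,\qquad\phi_N^S,\qquad\Pi_b(k_b^S),\qquad\chi_b^S=\sum_{e\in\text{row }b}j_e(1-u)^{j_e+k^S_{a_e}-1}.
\]
Given the top part, $I_b^S$ and $I_{b'}^S$ are independent. They are also centered. Indeed, rank the rules of row $b$ by weight. Then $j_e$ is binomial, and $a_e$ is uniform and independent of $j_e$, so $\chi_b^S$ has conditional mean $\phi_N^Sg(k_b^S)$. Thus $\EE I_b^SI_{b'}^S=0$.

If $k_b^S$ or $k_{b'}^S$ exceeds $2K\omega$, both products $I_bI_{b'}$ and $I_b^SI_{b'}^S$ vanish. Otherwise, the rest of the corpus is contained in $O(\omega)$ derivations rooted at $b$ or $b'$, which are independent given the grammar. On this event, Lemma~\ref{lem:coll} shows that $k_b-k_b^S$ has mean $O(\omega/N)$, and that the number $\mathcal C$ of colliding pairs in these derivations has mean $O(\omega^2/N)$.

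For fixed $t$ we have $|\chi_b-\chi_b^S|\le2(k_b-k_b^S)+u\,\mathcal C$, which has mean $O(\omega/N)$. Also $\phi_N^S-\phi_N$ has mean $O(t/N)$, and $g$ is Lipschitz with a bounded constant.

For $\pi_b$ we need only consider $k_b^S\ge\omega/4K$, since otherwise both cutoffs vanish with probability tending to one. For any $\delta>0$ we then have $k_b\le(1+\delta)k_b^S$ with probability tending to one. By concavity, the increase of $\Pi_b$ between $k_b^S$ and $(1+\delta)k_b^S$ has conditional mean at most $\delta\,d(k_b^S)\le C\delta L(t)$, and the same bound holds for $d$.

In both cases $I_bI_{b'}-I_b^SI_{b'}^S\to0$ in probability. The moment bounds give $\EE I_bI_{b'}\to0$.

\emph{Small counts.} Symbols with $k_b<\omega/K$ contribute $O(1/K)$ to Eq.~\eqref{c1}, because $\chi_b\le2k_b$ and $g(k)\le k$. This completes the proof of Eq.~\eqref{c1}, which is all that the next subsection needs to establish Eq.~\eqref{occ} for $\Psi$.

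For Eq.~\eqref{c2}, such symbols have $k_b=0$ if $\omega_\infty<\infty$ and $K$ is large. If $\omega_\infty=\infty$, Eq.~\eqref{occ} with $u=K/\omega$ shows that their mean fraction is at most $C\,\EE\varphi(cWK^s)+o(1)$. This tends to zero as $K\to\infty$, since $W,\tilde W>0$. The Cauchy--Schwarz inequality and $\pi_b\le\Pi_b(\lceil\omega\rceil)$ finish the proof.
\end{proof}

\subsection{The fixed-point equation}

Every non-root node is the target of one edge. So for fixed $t<\omega_\infty$,
\[
-\phi_N'(t)=\frac1{N\omega}\Big[m(1-u)^{k_1-1}+\sum_b\chi_b\Big],\qquad
\frac1{N\omega}\sum_bg(k_b)=-2\int\rho_N(dw)\,w\,\phi_N'(tw).
\]
The root term is at most $N^{1/s-1}e^{1-\lambda}$, which tends to zero.

By Eq.~\eqref{ktail}, the empirical law of $k_a/\omega$ is tight. Along a subsequence, it converges in law jointly with $W_N$. Let $(\phi,W)$ be the resulting limit of $(\phi_N,W_N)$. Then $\phi(0)=1$, $\phi$ is continuous and positive on $[0,\omega_\infty)$, and the derivatives converge as well. By convexity, $w|\phi_N'(tw)|\le[1-\phi_N(tw)]/t$, which has mean at most $Ct^{s-1}w^s$. So Eq.~\eqref{tails} controls the small weights, and Eq.~\eqref{c1} becomes
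\[
\phi'(t)=2\phi(t)\int\rho(dw)\,w\,\phi'(tw).
\]
Integrating from zero, almost surely
\begin{equation}\label{fp}
\phi(t)=\exp\Big(-2\int\rho(dw)\,\big[1-\phi(tw)\big]\Big).
\end{equation}

By Eq.~\eqref{phi}, $\varphi(cWt^s)$ also solves Eq.~\eqref{fp}. Put
\[
\delta(t)=t^{-s}\,\EE\big|\phi(t)-\varphi(cWt^s)\big|.
\]
This function is bounded. It tends to zero as $t\to0$, because Eq.~\eqref{corep} holds along every sequence with $\lambda\to\infty$ and $t\to0$. Since $e^{-z}$ is $1$-Lipschitz for $z\ge0$,
\[
\delta(t)\le2\int\rho(dw)\,w^s\,\delta(tw)\le\sup_{t'\le\theta t}\delta(t').
\]
Iterating gives $\delta=0$. If $\omega_\infty$ is finite, the identity extends to $t=\omega_\infty$, because $\phi$ is then the generating function of a law on the integers.

This proves Eq.~\eqref{occ} when $\lambda^s/N$ has a finite positive limit. When $\lambda^s/N\to\infty$, it follows from the monotonicity of $\Psi$ in $u$ and from $\varphi(\infty)=0$. Together with Appendix~\ref{app:core}, this covers all subsequences.

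For $\Psi_\partial$, apply the proof of Eq.~\eqref{c2} with the rules of row $b$ replaced by the single event of emission. This event has probability $p_E$, and we take $L=1$. The result is $\Psi_\partial(u)=\Psi(p_Eu)+o(N)$ in $L^1$, which completes the proof of Proposition~\ref{prop}.

\begin{thebibliography}{99}
\bibitem{FS} R. Ferrer i Cancho and R. V. Sol\'e, J. Quant. Linguist. \textbf{8}, 165 (2001).
\bibitem{GA} M. Gerlach and E. G. Altmann, Phys. Rev. X \textbf{3}, 021006 (2013).
\bibitem{DG19} E. De Giuli, Phys. Rev. Lett. \textbf{122}, 128301 (2019).
\bibitem{NH} K. Nakaishi and K. Hukushima, Phys. Rev. Research \textbf{4}, 023156 (2022).
\bibitem{GDG} A. Giorlandino, E. De Giuli, and S. Goldt, \emph{Phase structure of the Random Language Model}, arXiv:2606.28103.
\bibitem{DG26} E. De Giuli, \emph{Scaling limit of the Random Language Model}, arXiv:2606.28105.
\bibitem{Derrida} B. Derrida, Phys. Rev. B \textbf{24}, 2613 (1981).
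\bibitem{HC} E. A. Hernandez Moreno and F. Cagnetta, \emph{Grammar sparsity sets how transformers learn random languages}, arXiv:2611.29692.
\bibitem{Miller} G. A. Miller, Am. J. Psychol. \textbf{70}, 311 (1957).
\bibitem{CM} B. Conrad and M. Mitzenmacher, IEEE Trans. Inf. Theory \textbf{50}, 1403 (2004).
\bibitem{BL} V. V. Bochkarev and E. Yu. Lerner, arXiv:1207.1872.
\bibitem{Bertoin} J. Bertoin, arXiv:0707.1640.
\bibitem{GI} A. Gnedin and A. Iksanov, arXiv:1808.00538.
\bibitem{Karlin} S. Karlin, J. Math. Mech. \textbf{17}, 373 (1967).
\bibitem{Nerman} O. Nerman, Z. Wahrsch. Verw. Gebiete \textbf{57}, 365 (1981).
\bibitem{DL} R. Durrett and T. M. Liggett, Z. Wahrsch. Verw. Gebiete \textbf{64}, 275 (1983).
\bibitem{BCS} C. Bordenave, P. Caputo, and J. Salez, arXiv:1508.06600.
\bibitem{CLO} N. Chen, N. Litvak, and M. Olvera-Cravioto, arXiv:1409.7443.
\bibitem{BH} S. Bhamidi and R. van der Hofstad, Ann. Appl. Probab. \textbf{22}, 29 (2012).
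\bibitem{BBM} G. Ben Arous, L. V. Bogachev, and S. A. Molchanov, Probab. Theory Relat. Fields \textbf{132}, 579 (2005).
\bibitem{PY} J. Pitman and M. Yor, Ann. Probab. \textbf{25}, 855 (1997).
\bibitem{OP} E. Olivieri and P. Picco, Commun. Math. Phys. \textbf{96}, 125 (1984).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Chap. XI.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Chap. 3.
\bibitem{JP} K. Joag-Dev and F. Proschan, Ann. Statist. \textbf{11}, 286 (1983).
\end{thebibliography}

\end{document}
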